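\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Ma}{M^{\rm a}}
\newcommand{\Mq}{M^{\rm q}}
\newcommand{\one}{{\mathbf 1}}

\title{Conditional Sampling in the Kingman Coalescent\\ for Samples of Arbitrary Size}
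\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample $n$ individuals from a population whose genealogy is the Kingman coalescent, and condition them to have a common ancestor at depth $\eps$. Lambert and Schertzer proved that for fixed $n$ and quenched conditioning, the rescaled genealogy of all descendants of this ancestor converges weakly to a size-biased Brownian coalescent point process (CPP). They conjectured the same for averaged conditioning. We prove the conjecture and describe the genealogy under both conditionings, uniformly over all $n\ge1$, in a distance that controls every coalescence time at once. Under averaged conditioning it is close to a CPP with intensity $2\theta^2\sin^{-2}(\theta u)\,du$, where $\theta\tan\theta=n\eps/2$, and the error has the exact order $\min(\eps\sqrt n,\sqrt\eps)$. Under quenched conditioning the CPP remains Brownian, but its length saturates at $\frac12\log(1/\eps)$. The total variation distance between the two conditionings has a Gaussian cutoff at $n=\log(1/\eps)$.
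\end{abstract}

\section{Introduction}

This paper compares two classical random genealogies. One is the \emph{Kingman coalescent} \cite{K82}, which describes the ancestry of a large population of fixed size. The other is the \emph{Brownian coalescent point process} (CPP) of Popovic \cite{P04}, which describes the ancestry of the survivors of a critical branching process.

Lambert and Schertzer \cite{LS} found the second inside the first. Sample $n$ individuals and require that their most recent common ancestor (MRCA) have depth at most $\eps$. The \emph{family} of the sample consists of all individuals who share its ancestor at depth $\eps$. The requirement can be read in two ways.
\begin{enumerate}
\item[(i)] (\emph{Quenched sampling}) The population is drawn first, and only the sample is conditioned.
\item[(ii)] (\emph{Averaged sampling}) The population and the sample are conditioned together.
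\end{enumerate}
The main result of \cite{LS}, its Theorem 4.1, concerns case (i) with $n$ fixed. It states that the genealogy of the family, rescaled by $\eps$, converges weakly to the Brownian CPP with heights below $1$, killed at an independent Gamma$(n+1,2)$ variable. The same limit is conjectured there for case (ii). We know of no later work on this conjecture, on the rate of convergence, or on samples whose size grows as $\eps\to0$.

Here we treat both conditionings and all sample sizes. We also replace weak convergence by couplings in which the two trees have the same shape, and in which all their coalescence times, however small, agree up to one factor close to $1$. Section \ref{sec:prelim} defines the corresponding distance. Section \ref{sec:time} represents the family as a Kingman coalescent run with a random clock.

Section \ref{sec:av} is devoted to case (ii). The whole range of sample sizes is governed by the angle $\theta\in(0,\pi/2)$ that solves
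\begin{equation}\label{eq:theta}
\theta\tan\theta=n\eps/2 .
\end{equation}
We show that the family is close to the CPP with intensity $2\theta^2\sin^{-2}(\theta u)\,du$, killed at an independent Gamma variable. The distance is bounded above and below by absolute constants times $\min(\eps\sqrt n,\sqrt\eps)$ (Theorem \ref{thm:av}). In particular the conjecture of \cite{LS} is true, and the conjectured description is valid exactly when $n\eps\to0$ (Corollary \ref{cor:conj}). Weak convergence for fixed $n$ could also be derived from the law of large numbers in \cite[Proposition 4.3]{LS}; our work goes into the uniformity and the rate.

Section \ref{sec:qu} is devoted to case (i). There the CPP is Brownian for every $n$, but its length is capped at $\frac12\log(1/\eps)$. The description in \cite{LS} is therefore valid exactly when $\limsup n/\log(1/\eps)\le1$, and for fixed $n$ its error is $O(\eps)$ (Theorem \ref{thm:qu}). In Section \ref{sec:comp} we locate the sample size at which the two conditionings separate (Theorem \ref{thm:tv}). We also show that in case (ii) the family becomes the entire population at the scale $n\asymp\eps^{-2}$ (Theorem \ref{thm:whole}), and we describe the tree of the sample itself (Theorem \ref{thm:sample}).

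Several of our tools have a history. That a subpopulation, given its size process, has a time-changed Kingman genealogy is a known principle \cite{Pe92,BES04}, and the branching case of Proposition \ref{prop:rep} is a form of the construction in \cite{BB09}. Fisher's angular transformation is used in \cite{SES16} to compare Wright--Fisher and Bessel paths. A trigonometric equation akin to \eqref{eq:theta} appears in the large deviations of the number of lineages \cite{DPS15}. The saturation in case (i) is the freezing transition of the random energy model, studied for sums of high powers in \cite{BBM05,B06}. We prove the versions of these facts that we need.

Finally, one question is left open. Our bounds in case (i) are upper bounds, and we have not determined the exact order of the error there as a function of both $n$ and $\eps$.

\section{Preliminaries: Families and Coalescent Point Processes}\label{sec:prelim}

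Throughout, $\eps>0$ is smaller than an absolute constant. The letters $c,K$ denote positive constants that do not depend on $n$ or $\eps$, and $\asymp$ means equality up to such constants. We write $G_n$ for a random variable with density $\gamma_n(x)=x^ne^{-x}/n!$, and we set
\[
a_j=\binom j2,\qquad \delta(x,y)=1\wedge|\log(x/y)|\le 2|x/y-1| .
\]

\subsection{A Distance between Families}

A \emph{family} is a triple $f=(L,h,v)$ made of a length $L>0$, heights $1>h_1>h_2>\cdots$ tending to $0$, and distinct positions $v_j\in(0,1)$. It stands for the comb \cite{LUB17} on $[0,L]$ with a tooth of height $h_j$ at $Lv_j$. The coalescence time of two points is the height of the highest tooth between them. Define
\[
\rho(f,f')=\delta(L,L')\vee\sup_j\delta(h_j,h_j')\vee\one_{v\ne v'} .
\]
If $\rho=\rho(f,f')<1$, the linear map from $[0,L]$ onto $[0,L']$ multiplies every coalescence time by a factor in $[e^{-\rho},e^{\rho}]$. For random families $M,M'$, let
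\[
\cW(M,M')=\inf\E\,\rho(M,M'),
\]
where the infimum is over all couplings. This is a distance between laws, and it is bounded by the total variation distance $d_{TV}$. Convergence for $\cW$ implies the weak convergence of combs used in \cite{LS}, whose test functions see only finitely many teeth.

The metric $\rho$ is lower semicontinuous on the Polish space $(0,\infty)\times(0,1)^\N\times(0,1)^\N$. By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{V03}, $\cW(M,M')$ is therefore the supremum of $\E\chi(M)-\E\chi(M')$ over measurable $1$-Lipschitz functions $\chi$. The same duality holds for $\delta$ on $(0,\infty)$.

A random family is \emph{uniform} if its positions are i.i.d.\ uniform and independent of $(L,h)$.

\subsection{The Two Conditional Samplings}

Let $T_j=\sum_{k>j}e_k$, where the $e_k$ are independent exponential variables with rates $a_k$. The \emph{Kingman comb} $C$ has teeth of heights $T_j$ at i.i.d.\ uniform positions $V_j\in(0,1)$, independent of $(T_j)$. It is the genealogy of the stationary Fleming--Viot population \cite[Proposition 3.1]{LS}. In particular, $k$ independent uniform points span a Kingman $k$-coalescent: the holding times are independent and exponential with rates $a_k,\dots,a_2$, and the ranked labelled tree is uniform and independent of them.

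The teeth higher than $\eps$ cut $(0,1)$ into $N=N_\eps$ blocks, with lengths $l_1,\dots,l_N$. The probability that $n$ uniform points fall in one block is
\[
p_n=p_n(\eps)=\E\sum_il_i^n=\P(T_1-T_n\le\eps).
\]
The two samplings give two laws for the pair $(C,I)$, where $I$ is the block containing the sample:
\[
\bQ_{n,\eps}[F]=\E\,\frac{\sum_il_i^nF(C,i)}{\sum_il_i^n},\qquad
\bA_{n,\eps}[F]=\frac{\E\sum_il_i^nF(C,i)}{p_n}.
\]
Restrict $C$ to block $I$ and divide lengths and heights by $\eps$. The resulting family is denoted by $\Mq_{n,\eps}$ under $\bQ_{n,\eps}$ and by $\Ma_{n,\eps}$ under $\bA_{n,\eps}$. Both are uniform, because the weights do not involve $V_N,V_{N+1},\dots$ The law of $\Ma_{n,\eps}$ is that of $\Ma_{1,\eps}$ biased by $L^{n-1}$.

We also need $p_\infty(\eps)=\P(N_\eps=1)\le p_n(\eps)$. It equals $\sum_{k\ge0}(-1)^k(2k+1)e^{-k(k+1)\eps/2}$ \cite{T84}, so Poisson summation gives
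\begin{equation}\label{eq:pinf}
p_\infty(\eps)=e^{\eps/8}\Big(\frac{2\pi}\eps\Big)^{3/2}\sum_{k\ge0}(-1)^k(2k+1)e^{-(2k+1)^2\pi^2/(2\eps)}
\sim\Big(\frac{2\pi}\eps\Big)^{3/2}e^{-\pi^2/(2\eps)}.
\end{equation}

\subsection{A One-Parameter Class of CPPs}

For $\theta\in(0,\pi/2]$ and $u\in(0,1)$, let
\[
\nu_\theta(du)=\frac{2\theta^2\,du}{\sin^2(\theta u)},\qquad
\bar\nu_\theta(u)=\nu_\theta((u,1))=2\theta(\cot\theta u-\cot\theta).
\]
For $\theta=0$ we take the limits $\nu_0(du)=2u^{-2}du$ and $\bar\nu_0(u)=2(1/u-1)$. Given a random length $L$, let $\Gamma_1<\Gamma_2<\cdots$ be an independent Poisson process of rate $1$. We write $\cC_\theta(L)$ for the uniform family of length $L$ whose heights solve $L\bar\nu_\theta(h_j)=\Gamma_j$. This is the CPP with intensity $\nu_\theta$ killed at $L$. The limit in \cite[Theorem 4.1]{LS} is $\cC_0(G_n/2)$.

\begin{lemma}\label{lem:cpp}
(a) If the same $\Gamma$ and the same positions are used, then
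\[
\rho(\cC_\theta(L),\cC_\theta(L'))\le\delta(L,L'),\qquad \rho(\cC_\theta(L),\cC_0(L))\le K\theta^2 .
\]
(b) Let $\kappa>0$ and sample $n$ uniform points in $\cC_\theta(G_n/\kappa)$. The $n-1$ coalescence times of consecutive points are i.i.d., with distribution function $\kappa/(\kappa+\bar\nu_\theta(u))$.
\end{lemma}

\begin{proof}
We have $\bar\nu_\theta(u)\le2\theta\cot\theta u\le u|\bar\nu_\theta'(u)|$. Hence $\log u$ is a $1$-Lipschitz function of $\log\bar\nu_\theta(u)$, which gives the first bound. The second follows from the first and from $\bar\nu_0\le\bar\nu_\theta\le(\theta/\sin\theta)^2\bar\nu_0$.

For (b) we argue as in \cite[Lemma 5.3]{LS}. The $n+1$ spacings are i.i.d.\ exponential with rate $\kappa$. Given the spacings, one of length $x$ has no tooth above $u$ with probability $e^{-x\bar\nu_\theta(u)}$, independently of the others. Integrating over $x$ gives the result.
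\end{proof}

\section{The Family as a Time-Changed Kingman Comb}\label{sec:time}

\subsection{An Exact Representation}

Let $y$ be continuous on $[0,1]$ and positive on $(0,1]$, with $\int_0^1dr/y_r=\infty$. Take an independent Kingman comb $(T_j',V_j')$. We define $\Psi(y)$ as the family with length $y_1$, positions $V_j'$, and heights given by
\[
\int_{1-h_j}^1\frac{dr}{y_r}=T_j'.
\]
For $\eps\ge0$, let $Y$ be the $[0,1/\eps]$-valued solution of
\[
dY_r=(1-\eps Y_r)\,dr+\sqrt{Y_r(1-\eps Y_r)}\,dB_r,\qquad Y_0=0 .
\]
It is positive at all positive times, by Feller's test. When $\eps>0$ it is a rescaled Wright--Fisher diffusion conditioned on fixation, and it is absorbed at $1/\eps$. When $\eps=0$ it is distributed as $|W|^2/4$, where $W$ is a four-dimensional Brownian motion.

\begin{proposition}\label{prop:rep}
The family $\Psi(Y)$ has the law of $\Ma_{1,\eps}$ if $\eps>0$, and the law of $\cC_0(G_1/2)$ if $\eps=0$.
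\end{proposition}

\begin{proof}
The generator of $Y$ maps $y^{j-1}$ to $a_j(1/y-\eps)y^{j-1}$, and $\sup_{r\le1}Y_r$ has moments of all orders. Hence for $0<s<t\le1$,
\begin{equation}\label{eq:mart}
\E\Big[Y_t^{j-1}e^{-a_j\int_s^tdr/Y_r}\,\Big|\,(Y_r)_{r\le s}\Big]=Y_s^{j-1}e^{-\eps a_j(t-s)} .
\end{equation}
Taking $j=2$, $t=1$ and $s\to0$ shows that $\int_0^1dr/Y_r=\infty$ a.s., so $\Psi(Y)$ is well defined.

Sample $k$ uniform points in $\Psi(Y)$, and let $D_k$ be the matrix of their coalescence times. It is encoded by a ranked labelled tree and by the merger depths $1-s_1>\dots>1-s_{k-1}$. The tree is uniform and independent of $Y$ and of the depths. With $s_k=1$, the conditional density of $(s_1,\dots,s_{k-1})$ given $Y$ is
\[
\prod_{j=2}^k\frac{a_j}{Y_{s_{j-1}}}\exp\Big(-a_j\int_{s_{j-1}}^{s_j}\frac{dr}{Y_r}\Big).
\]
Multiply by $L^{k-1}=Y_1^{k-1}$, take expectations, and apply \eqref{eq:mart} for $j=k,k-1,\dots,2$ in turn. Under the measure $\E[L^{k-1};\,\cdot\,]$, the tree is then uniform and the $s_j$ have density
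\begin{equation}\label{eq:dens}
\prod_{j=2}^ka_je^{-\eps a_j(s_j-s_{j-1})} .
\end{equation}

For $\Ma_{1,\eps}$, the corresponding measure is $\eps^{1-k}$ times the law of the rescaled $k$-coalescent, restricted to trees of height at most $1$. This again gives a uniform tree and the density \eqref{eq:dens}.

For $\cC_0(G_1/2)$, the measure is $k!\,2^{1-k}$ times the law of a $k$-sample from $\cC_0(G_k/2)$. By Lemma \ref{lem:cpp}(b), the consecutive coalescence times of this sample are i.i.d.\ uniform. So the $s_j$ have density $k!(k-1)!\,2^{1-k}=\prod_{j=2}^ka_j$. The tree is determined by the order of the labels and the ranks of the times. It is uniform and independent of the $s_j$, since each tree has $2^{k-1}$ planar versions.

In both cases, then, the two families under comparison have the same values of $\E[L^{k-1}F(D_k)]$ for all $k$ and all bounded $F$. As $D_k$ is a function of $D_{k+m}$, they also have the same values of $\E[L^{m}L^{k-1}F(D_k)]$ for all $m\ge0$. The length has an exponential moment, so the laws of $(L,D_k)$ agree for every $k$. The heights are the distinct positive entries of $D_\infty$, so the laws of $(L,h)$ agree. Both families are uniform, which ends the proof.
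\end{proof}

Integrating \eqref{eq:dens} also gives
\begin{equation}\label{eq:pn}
e^{-\eps a_n}\le\frac{p_n(\eps)}{n!\,(\eps/2)^{n-1}}\le1 .
\end{equation}

\subsection{Angular Coordinates}

For a path $\phi$ on $[0,1]$, write
\[
\Psi_0(\phi)=\Psi(\phi^2/\eps),\qquad \Psi_1(\phi)=\Psi(\sin^2\phi/\eps).
\]
Let $\bF$ be the law of $\phi=\arcsin\sqrt{\eps Y}$, and let $\bF_n=p_n^{-1}\sin^{2n-2}(\phi_1)\cdot\bF$. By Proposition \ref{prop:rep}, $\bF_n$ is a probability measure, $\bF(\phi_1=\pi/2)=p_\infty$, and
\begin{equation}\label{eq:repF}
\Psi_1(\phi)\text{ has the law of }\Ma_{n,\eps}\text{ under }\bF_n .
\end{equation}

Let $\bB$ be the law of $\phi=\frac12\sqrt\eps\,|W|$. Under $\bB$, the endpoint $\phi_1$ has density $8\eps^{-2}x^3e^{-2x^2/\eps}$. Given $\phi_1=x$, the path has the law $\bB_x$ of
\begin{equation}\label{eq:bridge}
\phi_r=\big|rx\,\mathbf e+\tfrac12\sqrt\eps\,\beta_r\big|,
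\end{equation}
where $\mathbf e$ is a unit vector and $\beta$ is a four-dimensional Brownian bridge. We call $\psi$ a \emph{mixed bridge} if $\psi_1$ has a density and $\psi$ has law $\bB_x$ given $\psi_1=x$. Biasing the case $\eps=0$ of Proposition \ref{prop:rep} by a function of the length shows that
\begin{equation}\label{eq:repB}
\Psi_0(\psi)\text{ has the law of }\cC_0(\psi_1^2/\eps)\text{ for every mixed bridge }\psi .
\end{equation}

Let $\zeta$ be the hitting time of $\pi/2$. By It\^o's formula, the generators of $\phi$ before $\zeta$ under $\bB$ and $\bF$ are
\[
\frac\eps8\Big(\partial^2+\frac3x\,\partial\Big)\qquad\text{and}\qquad\frac\eps8\big(\partial^2+(3\cot x+\tan x)\,\partial\big).
\]
Set
\[
g(x)=\frac1{\sin^2x}-\frac1{x^2},\qquad J(x)=\frac{(\sin x/x)^{3/2}}{\sqrt{\cos x}},\qquad U(x)=\frac3{32}\Big(g(x)-\frac13+\tan^2x\Big).
\]
On $|x|<\pi$, the function $g$ is a power series in $x^2$ with positive coefficients and $g(0)=1/3$. Thus $0\le U\le K\tan^2$ on $[0,\pi/2)$. The two drifts differ by $\frac\eps4J'/J$, which is bounded on compact subsets of $[0,\pi/2)$, and the first generator maps $J$ to $\eps UJ$. By Girsanov's theorem, for a stopping time $\tau\le1$ and a functional $F\ge0$ of the path up to $\tau$,
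\begin{equation}\label{eq:girs}
\bF[F;\tau<\zeta]=\bB\Big[F\,J(\phi_\tau)\,e^{-\eps\int_0^\tau U(\phi_r)dr};\tau<\zeta\Big].
\end{equation}
Put $R=e^{-\eps\int_0^1U(\phi_r)dr}\one_{\zeta>1}\in[0,1]$ and $w(x)=\bB_x[R]$. Then
\begin{equation}\label{eq:Fn}
\bF_n[F;\phi_1<\pi/2]=\frac8{\eps^2p_n}\int_0^{\pi/2}\sin^{2n-2}(x)\,J(x)\,x^3e^{-2x^2/\eps}\,\bB_x[RF]\,dx .
\end{equation}

\begin{lemma}\label{lem:w}
(a) For each $x_1<\pi/2$ there is a constant $K(x_1)$ such that $1-w(x)\le K(x_1)\,\eps(x^2+\eps)$ for all $x\le x_1$.

(b) We have $w(x)\ge c$ for all $x\le\pi/2-\eps$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:bridge}, $\sup\phi\le x+\sqrt\eps\sup|\beta|$. Outside an event whose probability is exponentially small in $1/\eps$, this is at most $(x_1+\pi/2)/2$. In that case $1-R\le K(x_1)\,\eps(x^2+\eps\sup|\beta|^2)$.

(b) By (a) we may assume $x\ge1$. Realize the bridge as $\beta_{1-u}=(1-u)\sqrt\eps\,W_{u/(\eps(1-u))}$. The event $\{|W_t|\le1+t\text{ for all }t\ge0\}$ has a positive probability that does not depend on $\eps$. On this event $\sqrt\eps\,|\beta_{1-u}|\le\eps+u$, so $\pi/2-\phi_{1-u}\ge(\eps+u)/2$ for all $u$. Hence $\zeta>1$ and
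\[
\eps\int_0^1U(\phi_r)\,dr\le K\eps\int_0^1\frac{du}{(\eps+u)^2}\le K. \qedhere
\]
\end{proof}

\subsection{Concentration around a Straight Line}

From now on $\theta$ is given by \eqref{eq:theta}, so that $\theta^2\asymp\min(n\eps,1)$. Let
\[
\Delta=\Delta(\phi)=\sup_{r\le1}|\phi_r-\theta r| .
\]

\begin{proposition}\label{prop:conc}
For all $n\ge1$, $\bF_n[\Delta^2]\le K\eps$.
\end{proposition}

\begin{proof}
Set $d=\pi/2-\theta$, $b=\pi/2-\eps$, and
\[
q(x)=\sin^{2n}(x)\,e^{-2x^2/\eps},\qquad k(x)=\frac x{\sqrt{\pi/2-x}},\qquad \cI=\int_0^{\pi/2}q(x)k(x)\,dx .
\]
The factor in front of $\bB_x[RF]$ in the integral \eqref{eq:Fn} is $\asymp q(x)k(x)$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:laplace}
\int_0^{\pi/2}(x-\theta)^2q(x)k(x)\,dx\le K\eps\,\cI,\qquad d^{5/2}q(\pi/2)\le K\eps\,\cI .
\end{equation}
The function $\log q$ is maximal at $\theta$ and has second derivative at most $-4/\eps$. So for $-\theta<y\le d$,
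\[
y^2q(\theta+y)\le y^2e^{-3y^2/(2\eps)}q(\theta+y/2)\le\eps\,q(\theta+y/2).
\]
For $y\le d/2$ we have $k(\theta+y)\le3k(\theta+y/2)$, so these values of $y$ contribute at most $6\eps\cI$ to the integral. For $d/2\le y\le d$ we have $y^2q(\theta+y)\le\eps\,q(\theta+d/4)$. Moreover $\int_{\theta+d/2}^{\pi/2}k\le K\sqrt d$, while
\[
\cI\ge q(\theta+d/4)\int_{\theta+d/8}^{\theta+d/4}k\ge c\sqrt d\;q(\theta+d/4).
\]
Both parts of \eqref{eq:laplace} follow.

\emph{Step 2: paths that are not absorbed.} By \eqref{eq:Fn} and Lemma \ref{lem:w}(b), $\int_0^bqk\le K\eps^2p_n$. By \eqref{eq:pinf}, $\int_b^{\pi/2}qk\le K\sqrt\eps\,e^{-\pi^2/(2\eps)}\le K\eps^2p_\infty$. Therefore
\begin{equation}\label{eq:norm}
\cI\le K\eps^2p_n .
\end{equation}
By \eqref{eq:bridge}, $\bB_x[\Delta^2]\le2(x-\theta)^2+K\eps$. Since $R\le1$, the relations \eqref{eq:Fn}, \eqref{eq:laplace} and \eqref{eq:norm} give $\bF_n[\Delta^2;\phi_1<\pi/2]\le K\eps$.

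\emph{Step 3: absorbed paths.} It remains to show that $\bF[\Delta^2;\phi_1=\pi/2]\le K\eps p_n$. Let $\Delta_t'=\sup_{r\le t}|\phi_r-\pi r/2|$, so that $\Delta\le d+\Delta_1'$.

We first check that $d^2p_\infty\le K\eps p_n$. This is clear if $d\le\sqrt\eps$. Otherwise \eqref{eq:pinf}, \eqref{eq:laplace} and \eqref{eq:norm} give $d^2p_\infty\le K\eps^{3/2}d^{-1/2}p_n$, which suffices.

Let $\tau$ be the hitting time of $b$. Under $\bB$, on $\{\tau\le1\}$ and given the past at time $\tau$, the event $\{\phi_1\ge b\}$ has probability at least $1/2$. Indeed, the component of $W_1-W_\tau$ along $W_\tau$ is symmetric. Using \eqref{eq:girs} at time $\tau\wedge1$ and $J(b)\le K\eps^{-1/2}$, we get
\begin{align*}
\bF[(\Delta_\tau')^2+\eps;\tau\le1]&\le K\eps^{-1/2}\,\bB[(\Delta_1')^2+\eps;\phi_1\ge b]\\
&\le K\eps^{-5/2}\int_b^\infty\big((x-\pi/2)^2+\eps\big)x^3e^{-2x^2/\eps}dx\ \le\ K\eps\,p_\infty .
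\end{align*}
For $\tau\le r\le1$,
\[
|\phi_r-\pi r/2|\le(\pi/2-\phi_r)+\tfrac\pi2(1-\tau)\le\tfrac\pi2\cos\phi_r+\eps+\Delta_\tau'.
\]
Under $\bF$, the process $\cos^2\phi=1-\eps Y$ is a supermartingale with values in $[0,1]$, and it is at most $\eps^2$ at time $\tau$. Its later supremum exceeds $\eps$ with conditional probability at most $\eps$, and so has conditional mean at most $2\eps$. It follows that $\bF[(\Delta_1')^2;\tau\le1]\le K\eps p_\infty\le K\eps p_n$.
\end{proof}

\section{Averaged Conditional Sampling}\label{sec:av}

With $\theta$ as in \eqref{eq:theta}, define
\[
\cL_{n,\eps}=\frac{\sin2\theta}{4\theta}\,G_n=\frac{\sin^2\theta}\eps\cdot\frac{G_n}n .
\]
Our main result is the following.

\begin{theorem}\label{thm:av}
There are absolute constants $c,K,\eps_0>0$ such that for all $\eps\le\eps_0$ and all $n\ge1$,
\[
c\,\min(\eps\sqrt n,\sqrt\eps)\ \le\ \cW\big(\Ma_{n,\eps},\,\cC_\theta(\cL_{n,\eps})\big)\ \le\ K\min(\eps\sqrt n,\sqrt\eps).
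\]
\end{theorem}

\begin{corollary}\label{cor:conj}
We have $\cW(\Ma_{n,\eps},\cC_0(G_n/2))\le Kn\eps$. If $n=n(\eps)$ and $\eps\to0$, this distance tends to $0$ if and only if $n\eps\to0$.
\end{corollary}

\begin{proof}
The bound follows from Theorem \ref{thm:av} and Lemma \ref{lem:cpp}(a), since $\theta^2\le n\eps/2$. If $n\eps$ stays away from $0$ along a subsequence, then $G_n/n\to1$ in probability, while $\sin(2\theta)/(2\theta)$ stays away from $1$. The two lengths then cannot be close.
\end{proof}

\begin{remark}\rm
For large $n$ the family occupies a fraction of the population asymptotic to $\sin^2\theta$. When $n\eps$ is bounded below, the heights in the CPP also concentrate, with fluctuations of order $\sqrt\eps$. The upper bound is then a law of large numbers, and the lower bound shows that the fluctuations of the family differ from those of the CPP.
\end{remark}

Note that $\min(\eps\sqrt n,\sqrt\eps)\asymp\theta\sqrt\eps$.

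\subsection{Two Deterministic Comparisons}

Let $\bar\phi_r=\theta r$. Let $\cT$ be the map on families that keeps the positions, multiplies the length by $(\sin\theta/\theta)^2$, and replaces each height $h$ by the solution $u$ of
\[
\int_{1-u}^1\frac{dr}{\sin^2\theta r}=\int_{1-h}^1\frac{dr}{(\theta r)^2}.
\]
The two sides equal $2/(\bar\nu_\theta(u)\sin^2\theta)$ and $2/(\bar\nu_0(h)\theta^2)$. Consequently
\begin{equation}\label{eq:T}
\cT\,\cC_0(L)=\cC_\theta\big(L\sin^2\theta/\theta^2\big).
\end{equation}

\begin{lemma}\label{lem:det}
Let $\phi:[0,1]\to[0,2]$ be continuous and positive on $(0,1]$, with $\int_0^1\phi_r^{-2}dr=\infty$. Build the families below from the same Kingman comb.

(a) $\rho(\Psi_1(\phi),\cT\Psi_0(\phi))\le K(\theta\Delta+\Delta^2)$.

(b) If $\theta\ge\theta_0>0$, then $\rho(\Psi_1(\phi),\Psi_1(\bar\phi))\le K(\theta_0)\,\Delta$.
\end{lemma}

\begin{proof}
(a) Let $\eta=\sup_r|\phi_r^2-\bar\phi_r^2|\le2\theta\Delta+\Delta^2$. On $[0,2]$, both $\log(\sin x/x)$ and $g(x)$ are Lipschitz functions of $x^2$. The first fact bounds the distance between the lengths by $K\eta$.

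Let $1-\sigma$, $1-s$ and $1-\bar s$ be the heights of a given tooth in $\Psi_0(\phi)$, $\Psi_1(\phi)$ and $\cT\Psi_0(\phi)$. The definitions give
\[
\int_\sigma^s\frac{dr}{\phi_r^2}=\int_s^1g(\phi_r)\,dr=:A,\qquad
\int_\sigma^{\bar s}\frac{dr}{\bar\phi_r^2}=\int_{\bar s}^1g(\bar\phi_r)\,dr=:\bar A .
\]
Thus $s=x(A)$ and $\bar s=\bar x(\bar A)$, where $x'=\phi_x^2$, $\bar x'=\theta^2\bar x^2$ and $x(0)=\bar x(0)=\sigma$. Put $t=A\wedge\bar A\le K$. On $[0,t]$ we have $|x'-\bar x'|\le\eta+2\theta^2|x-\bar x|$, so $|x(t)-\bar x(t)|\le K\eta t$ by Gronwall's lemma.

Suppose that $s\ge\bar s$; the other case is symmetric. As $g$ is positive and bounded, $A\le\bar A+K\eta(1-s)$ and $t\le K(1-s)$. Hence
\[
s\le x(t)+4(A-t)\le\bar x(t)+K\eta(1-s)\le\bar s+K\eta(1-s).
\]
This says that $1\le(1-\bar s)/(1-s)\le1+K\eta$.

(b) We may assume that $\Delta$ is small in terms of $\theta_0$. Then $\sin^2\phi_r/\sin^2\theta r=e^{O(\Delta)}$ on $[1/2,1]$, which settles the lengths. Define
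\begin{equation}\label{eq:clock}
\Lambda(u)=\int_{1-u}^1\frac{dr}{\sin^2\phi_r},\qquad\bar\Lambda(u)=\int_{1-u}^1\frac{dr}{\sin^2\theta r}.
\end{equation}
The heights $u,\bar u$ of a given tooth satisfy $\Lambda(u)=\bar\Lambda(\bar u)$. If $u\le1/2$, then $\bar\Lambda(\bar u)=\bar\Lambda(u)e^{O(\Delta)}$. Since $\bar\Lambda$ is convex and vanishes at $0$, this gives $\bar u=ue^{O(\Delta)}$.

For $u>1/2$, let $\eta=\Delta/\theta$ and consider the nondecreasing function $S(r)=\sin^2(\theta r^+\wedge\frac\pi2)$. We have $S(r-\eta)\le\sin^2\phi_r\le S(r+\eta)$ on $[0,1]$. Therefore $\bar\Lambda(u-\eta)\le\Lambda(u)\le\bar\Lambda(u+\eta)$, where $\bar\Lambda=\infty$ on $[1,\infty)$. So $|u-\bar u|\le\eta$, and again $\bar u=ue^{O(\Delta)}$.
\end{proof}

\subsection{The Length of the Family}

Fix $x_1<\pi/2$ and suppose that $\theta\le x_1$. Constants in this subsection may depend on $x_1$. Set
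\[
X=\sin^2\phi_1,\qquad X_0=\sin^2\theta\asymp n\eps,\qquad G=\frac{nX}{X_0},\qquad z=\frac{G-n}{\sqrt n}.
\]
The length of $\Psi_1(\phi)$ is $G\sin(2\theta)/(4\theta)$, so we must compare $G$ with $G_n$. We regard $X$ and $z$ as functions of $G$.

Let $F(X)=\arcsin^2\sqrt X=X+X^2/3+\cdots$, a power series with positive coefficients and radius $1$. By \eqref{eq:Fn}, the density of $X$ on $(0,1)$ under $\bF_n$ is proportional to $X^nF'(X)^{3/2}e^{-2F(X)/\eps}w(\phi_1)$. Equation \eqref{eq:theta} reads $n/X_0=2F'(X_0)/\eps$. Hence on $\{\phi_1\le x_1\}$, the law of $G$ has density $\alpha_{n,\eps}e^{-H}$ with respect to the law of $G_n$, where $\alpha_{n,\eps}$ is a normalizing constant and
\begin{equation}\label{eq:H}
H=\frac2\eps\big[F(X)-F(X_0)-F'(X_0)(X-X_0)\big]-\frac32\log\frac{F'(X)}{F'(X_0)}-\log w(\phi_1).
\end{equation}
We have $|X-X_0|\asymp\eps\sqrt n\,|z|$. Taylor's formula, the convexity of $F$ and Lemma \ref{lem:w}(a) then give
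\begin{equation}\label{eq:Hbound}
H\ge-K\quad\text{and}\quad|H|\le Kn\eps(1+z^2)\qquad\text{on }\{\phi_1\le x_1\}.
\end{equation}

\begin{lemma}\label{lem:length}
There is an absolute $c_0\in(0,1]$ with the following property. If $n\eps\le c_0$, then $\bF_n(\phi_1>1)\le K\eps$, and the law of $G$ under $\bF_n$ can be coupled with that of $G_n$ so that $\E\,\delta(G,G_n)\le K\eps\sqrt n$.
\end{lemma}

\begin{proof}
Take $x_1=1$. Since $\theta\le1/\sqrt2$, the first claim follows from Proposition \ref{prop:conc}. We may therefore condition on $\{\phi_1\le1\}$.

Let $r=e^{-H}$ where $X\le\sin^21$, and $r=0$ elsewhere. Then $|r-1|\le Kn\eps(1+z^2)$ everywhere: in the first region by \eqref{eq:Hbound}, and in the second because $n\eps z^2\ge c$ there. Take expectations with $G$ distributed as $G_n$, so that $z$ has bounded moments. For $c_0$ small, $\E r\ge1/2$. If $\chi$ is $1$-Lipschitz for $\delta$ and $\chi(n)=0$, then $|\chi|\le2|z|/\sqrt n$, and
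\[
\Big|\frac{\E[r\chi]}{\E r}-\E\chi\Big|\le2\,\E|(r-1)\chi|+2\,\E|r-1|\;\E|\chi|\le K\eps\sqrt n .
\]
We conclude by duality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:av}: Upper Bound}

Let $\phi$ have law $\bF_n$, so that $\Psi_1(\phi)$ has the law of $\Ma_{n,\eps}$ by \eqref{eq:repF}.

\emph{The case $n\eps\le c_0$.} Given $\phi_1=x\le1$, the path has density $R/w(x)$ with respect to $\bB_x$. Its total variation distance from $\bB_x$ is therefore at most $1-w(x)\le K\eps$. As $\bF_n(\phi_1>1)\le K\eps$, we can couple $\phi$ with a mixed bridge $\psi$ so that $\P(\phi\ne\psi)\le K\eps$.

By \eqref{eq:repB} and \eqref{eq:T}, $\cT\Psi_0(\psi)$ is distributed as $\cC_\theta(L')$, where $L'$ is its length. Lemma \ref{lem:det}(a) and Proposition \ref{prop:conc} give
\[
\E\,\rho(\Psi_1(\phi),\cT\Psi_0(\psi))\le K(\theta\sqrt\eps+\eps)\le K\eps\sqrt n .
\]
In particular, the expected $\delta$-distance between $L'$ and the length of $\Psi_1(\phi)$ is at most $K\eps\sqrt n$. By Lemma \ref{lem:length}, there is then a coupling with $\E\,\delta(L',\cL_{n,\eps})\le K\eps\sqrt n$. Lemma \ref{lem:cpp}(a) finishes this case.

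\emph{The case $n\eps>c_0$.} Now $\theta$ is bounded below. Let $\psi$ be a mixed bridge with $\psi_1=\theta\sqrt{G_n/n}$. By \eqref{eq:repB} and \eqref{eq:T}, $\cT\Psi_0(\psi)$ has the law of $\cC_\theta(\cL_{n,\eps})$. By \eqref{eq:bridge}, $\E\Delta(\psi)^2\le K(1/n+\eps)\le K\eps$.

If $\Delta(\psi)\le0.4$, then $\psi\le2$ and Lemma \ref{lem:det} applies to both $\phi$ and $\psi$. Passing through $\Psi_1(\bar\phi)$ and $\Psi_1(\psi)$, we obtain
\[
\rho(\Psi_1(\phi),\cT\Psi_0(\psi))\le K(\Delta(\phi)+\Delta(\psi)).
\]
This is trivially true when $\Delta(\psi)>0.4$ as well. By Proposition \ref{prop:conc}, the right side has mean at most $K\sqrt\eps$. \qed

\subsection{Proof of Theorem \ref{thm:av}: Lower Bound}

Write $\cW$ for the distance in the theorem. If the lower bound fails, there is a sequence of pairs $(n,\eps)$ with $\eps\to0$ and $\cW=o(\theta\sqrt\eps)$. We may assume that $\theta\to\theta_*\in[0,\pi/2]$.

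\emph{The case $\theta_*<\pi/2$.} We show that the lengths are too far apart. Fix $x_1\in(\theta_*,\pi/2)$. Since $|X-X_0|\le2\theta\Delta+\Delta^2$, Proposition \ref{prop:conc} shows that $z$ is tight under $\bF_n$ and that $\bF_n(\phi_1\le x_1)\to1$. As $H\ge-K$, the constant $\alpha_{n,\eps}$ is bounded below.

Expanding \eqref{eq:H} gives, uniformly for $z\in[0,6]$,
\[
H=n\eps\Big(\kappa z^2-\frac z{2\sqrt n}+o(1)\Big),\qquad\kappa=\lim F''(X_0)\Big(\frac{X_0}{n\eps}\Big)^2>0 .
\]
Here $\kappa=1/6$ if $\theta_*=0$. If $\theta_*>0$, then $n\to\infty$ and the linear term is absorbed in the $o(1)$. In both cases $H$ is bounded on $[0,6]$ and
\[
\min_{z\in[5,6]}H-\max_{z\in[0,1]}H\ge c\,n\eps .
\]
Let $\chi_1,\chi_2$ be tent functions of $z$ supported on $[0,1]$ and $[5,6]$, normalized to have mean $1$ under the law of $G_n$. The normalizing factors are bounded in $n$, by the central limit theorem. So $\chi=\chi_1-\chi_2$ is a $K\sqrt n$-Lipschitz function of the length for $\delta$. Its mean is $0$ for $\cC_\theta(\cL_{n,\eps})$ and at least $c\,n\eps$ for $\Ma_{n,\eps}$. Hence $\cW\ge c\,\eps\sqrt n$ along the sequence, a contradiction.

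\emph{The case $\theta_*=\pi/2$.} We show that a well-chosen tooth has different fluctuations in the two families. Here $n\eps\to\infty$, $d=\pi/2-\theta\to0$ and $\cW=o(\sqrt\eps)$. Choose integers $j$ with $j\eps\to\infty$ so slowly that
\[
\sqrt j\,\cW\to0,\qquad j/n\to0,\qquad j\eps d^2\to0,\qquad j\eps^2\to0 .
\]

In $\cC_\theta(\cL_{n,\eps})$ we have $\bar\nu_\theta(h_j)=\Gamma_j/\cL_{n,\eps}$, which is of order $j\eps\to\infty$. Also $\sqrt j\log(\Gamma_j/j)\Rightarrow\mathcal N(0,1)$, and $\sqrt j\log(G_n/n)\to0$ in probability. The derivative of $\log\bar\nu_\theta(u)$ with respect to $\log u$ tends to $-1$ as $u\to0$, uniformly in $\theta$. So after a deterministic centering, $\sqrt j\log h_j\Rightarrow\mathcal N(0,1)$.

In $\Psi_1(\phi)$ we have $\Lambda(h_j)=T_j'/\eps$, with the notation \eqref{eq:clock}. The variable $T_j'$ has mean $2/j$ and variance asymptotic to $4/(3j^3)$. By Lyapunov's theorem, $\sqrt j\log(jT_j'/2)\Rightarrow\mathcal N(0,1/3)$. In particular $h_j\le T_j'/\eps=O_P(1/(j\eps))$. For $r\in[1-h_j,1]$, Proposition \ref{prop:conc} and the choice of $j$ give
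\[
|\sin^2\phi_r-\sin^2\theta r|\le2\Delta(d+2h_j+\Delta)=o_P(j^{-1/2}).
\]
Hence $\log\bar\Lambda(h_j)=\log(T_j'/\eps)+o_P(j^{-1/2})$. The derivative of $\log\bar\Lambda(u)$ with respect to $\log u$ tends to $1$ as $u\to0$, uniformly in $\theta$. So after a deterministic centering, $\sqrt j\log h_j\Rightarrow\mathcal N(0,1/3)$.

Since $\sqrt j\,\cW\to0$, the two versions of $\sqrt j\log h_j$ can be coupled so that their difference tends to $0$ in probability. This is incompatible with the two different variances. \qed

\section{Quenched Conditional Sampling}\label{sec:qu}

Let $\lambda=\log(1/\eps)$, and let $\xi_1,\xi_2,\dots$ be i.i.d.\ exponential variables with mean $1$. Pick one of the first $\lfloor2/\eps\rfloor$ of them with probability proportional to its $n$-th power, and call its value $\xi^*_{n,\eps}$.

\begin{theorem}\label{thm:qu}
For all $\eps\le\eps_0$ and all $n\ge1$:
\begin{enumerate}
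\item[(a)] $\cW\big(\Mq_{n,\eps},\,\cC_0(\tfrac12\xi^*_{n,\eps})\big)\le K\sqrt\eps$;
\item[(b)] $\cW\big(\Mq_{n,\eps},\,\cC_0(\tfrac12(G_n\wedge\lambda))\big)\le K/\sqrt\lambda$;
\item[(c)] $\cW\big(\Mq_{n,\eps},\,\cC_0(\tfrac12G_n)\big)\le K_n\,\eps$, where $K_n$ depends only on $n$.
\end{enumerate}
If $n=n(\eps)$ and $\eps\to0$, the distance in (c) tends to $0$ if and only if $\limsup n/\lambda\le1$.
\end{theorem}

\subsection{Thinning the Kingman Comb}

Under $\bQ_{n,\eps}$ the comb keeps its original law. Given $(T_j)$, the block lengths are uniform spacings. We may therefore write $l_i=\xi_i/(\xi_1+\dots+\xi_N)$, with $(\xi_i)$ independent of $(T_j)$. The index $I\le N$ is picked with probability proportional to $\xi_i^n$.

Let $\eta=\sup_{k\ge1/\eps}|kT_k/2-1|$. The sequence $T_k-2/k$ is a reverse martingale with variance at most $K/k^3$. Doob's inequality on dyadic ranges of $k$ gives $\E\eta^2\le K\eps$. Since $T_N\le\eps<T_{N-1}$, on the event $\{\eta\le1/4\}$ we have
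\begin{equation}\label{eq:N}
1/\eps\le N-1<N\le3/\eps,\qquad|\eps N/2-1|\le\eta+\eps .
\end{equation}
This event has probability at least $1-K\eps$. It follows that
\begin{equation}\label{eq:Sigma}
\Sigma:=\frac\eps2(\xi_1+\dots+\xi_N)\quad\text{satisfies}\quad\E\,\delta(\Sigma,1)^2\le K\eps .
\end{equation}

\begin{lemma}\label{lem:thin}
One can construct $\Mq_{n,\eps}$ together with $\cC_0(\xi_I/2)$, whose Poisson process and positions are independent of $((T_j),(\xi_i),I)$, so that $\E\,\rho(\Mq_{n,\eps},\cC_0(\xi_I/2))^2\le K\eps$.
\end{lemma}

\begin{proof}
It is enough to bound $\rho$ on $\{\eta\le1/4\}$. Let $l=l_I$ and $\kappa=-\log(1-l)$. Given $((T_j),(\xi_i),I)$, each of the teeth $T_N,T_{N+1},\dots$ falls in block $I$ independently with probability $l$. We can thus take an independent Poisson process $\Gamma$, with $\Gamma_0=0$, and realize the heights of $\Mq_{n,\eps}$ as
\[
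h_j=T_{N-1+\sigma_j}/\eps,\qquad\sigma_j=\sum_{i\le j}\big\lceil(\Gamma_i-\Gamma_{i-1})/\kappa\big\rceil .
\]
The heights of $\cC_0(l/\eps)$ are given by $1/h_j'=1+\eps\Gamma_j/(2l)$. Since $0\le1/l-1/\kappa\le1$,
\[
|\sigma_j-\Gamma_j/l|\le j+\Gamma_j\le\Xi\,(1+\Gamma_j),\qquad\Xi:=\sup_j\frac{j+\Gamma_j}{1+\Gamma_j}.
\]
The bound $\P(\Gamma_j\le j/x)\le(e/x)^j$, summed over $j\ge3$, shows that $\E\Xi^2<\infty$. Using \eqref{eq:N} and $\frac\eps2(1+\Gamma_j)\le(\eps+l)/h_j'$, we get
\[
\Big|\frac\eps2(N-1+\sigma_j)\,h_j'-1\Big|\le\eta+2\eps+\Xi\,(\eps+l),\qquad
\Big|\frac\eps2(N-1+\sigma_j)\,h_j-1\Big|\le\eta .
\]
Now $\Xi$ is independent of $l$, and $\E l^2\le p_2\le\eps$. Hence $\E\,\rho(\Mq_{n,\eps},\cC_0(l/\eps))^2\le K\eps$. Finally $l/\eps=\xi_I/(2\Sigma)$, and we conclude by \eqref{eq:Sigma} and Lemma \ref{lem:cpp}(a).
\end{proof}

\subsection{Sums of High Powers}

\begin{lemma}\label{lem:rem}
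Let $e^\lambda\le m\le3e^\lambda$ and $S=\frac1{m\,n!}\sum_{i\le m}\xi_i^n$. Let $S'$ be the same sum restricted to the terms with $\xi_i\le\lambda$. For all $n\ge1$,
\[
\E S'=\P(G_n\le\lambda),\qquad\operatorname{Var}S'\le\frac K\lambda,\qquad\E[1\wedge(S-S')]\le\frac{K\log\lambda}{\sqrt\lambda}.
\]
Moreover $\E(S-1)^2\le4^n/m$.
\end{lemma}

\begin{proof}
The first and last claims are direct computations. Since $\gamma_n(x)$ is a Poisson probability with mean $x$, we have $\gamma_n(x)\le K(1+x)^{-1/2}$ for all $n$. The other two claims then follow from
\[
\operatorname{Var}S'\le\frac1m\int_0^\lambda\gamma_n(x)^2e^x\,dx,\qquad
\E[1\wedge(S-S')]\le\int_\lambda^\infty\min\big(me^{-x},\gamma_n(x)\big)\,dx. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:qu}}

Put $m=\lfloor2/\eps\rfloor$ and $\xi^*=\xi^*_{n,\eps}$.

(a) Let $(E_i)$ be further i.i.d.\ exponential variables. Realize $I$ as the index that minimizes $E_i/\xi_i^n$ over $i\le N$, and the index of $\xi^*$ as the minimizer over $i\le m$. These ratios are i.i.d. Given $N$, the two indices thus differ with probability $|N-m|/(N\vee m)$, whose mean is at most $K\sqrt\eps$ by \eqref{eq:N}. Now apply Lemma \ref{lem:thin}.

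(b) By (a) and Lemma \ref{lem:cpp}(a), we need a coupling with $\E\,\delta(\xi^*,G_n\wedge\lambda)\le K/\sqrt\lambda$. For every function $\chi\ge0$,
\begin{equation}\label{eq:bias}
\E[S\chi(\xi^*)]=\E\chi(G_n).
\end{equation}

If $n\le\lambda/4$, this gives $d_{TV}(\xi^*,G_n)\le\E|S-1|\le e^{-\lambda/4}$. Also $\P(G_n>\lambda)\le K/\lambda$, and the claim follows.

If $\lambda/4<n\le\lambda$, then $\P(G_n\le\lambda)\ge1/3$, so $\P(S<1/6)\le K/\lambda$ by Lemma \ref{lem:rem}. By \eqref{eq:bias},
\[
\E\,\delta(\xi^*,n)\le K/\lambda+6\,\E\,\delta(G_n,n)\le K/\sqrt\lambda .
\]
The same bound holds for $\E\,\delta(G_n\wedge\lambda,n)$.

If $n>\lambda$, note that $\xi^*$ and $G_n$ are stochastically increasing in $n$. Their deviations below $\lambda$ are therefore controlled by the case $n=\lfloor\lambda\rfloor$. Above $\lambda$ we use $\E(\xi^*-\lambda)^+\le me^{-\lambda}\le2$. So $\E\,\delta(\xi^*,\lambda)$ and $\E\,\delta(G_n\wedge\lambda,\lambda)$ are both at most $K/\sqrt\lambda$. This proves (b).

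The last assertion of the theorem follows from (b). If $\limsup n/\lambda\le1$, then $\delta(G_n,G_n\wedge\lambda)\to0$ in probability. Otherwise, along a subsequence, the two lengths are asymptotic to $n/2$ and $\lambda/2$, whose ratio stays away from $1$.

(c) Let $Z=\sum_il_i^n/p_n$, which is the density of $\bA_{n,\eps}$ with respect to $\bQ_{n,\eps}$. The number $p_n^2\,\E Z^2$ is the probability that each half of a $2n$-sample has merged by time $\eps$. The two halves evolve as independent coalescents until the first merger between them, so this probability is at most $p_n^2+p_{2n}$. By \eqref{eq:pn}, $\|Z-1\|_2\le K_n\sqrt\eps$.

Let $\chi$ be $1$-Lipschitz for $\rho$, with $\E\chi(\cC_0(G_n/2))=0$. Then $\bar\chi(x)=\E\chi(\cC_0(x/2))$ is bounded by $1$ in absolute value. Let $S$ be as in Lemma \ref{lem:rem} but with $N$ terms, and let $S_\chi=\frac1{N\,n!}\sum_{i\le N}\xi_i^n\bar\chi(\xi_i)$. Given $N$, both $S_\chi$ and $S-1$ are averages of centered i.i.d.\ terms, so their $L^2$ norms are at most $K_n\sqrt\eps$ by \eqref{eq:N}. In the coupling of Lemma \ref{lem:thin},
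\[
\E\chi(\Mq_{n,\eps})-\E\chi(\Ma_{n,\eps})
=\E\Big[(1-Z)\big(\chi(\Mq_{n,\eps})-\chi(\cC_0(\xi_I/2))\big)\Big]+\E\Big[(1-Z)\frac{S_\chi}S\Big].
\]
Since $|S_\chi/S|\le|S_\chi|+|S-1|$, the Cauchy--Schwarz inequality bounds both terms by $K_n\eps$. By duality, $\cW(\Mq_{n,\eps},\Ma_{n,\eps})\le K_n\eps$. Corollary \ref{cor:conj} completes the proof. \qed

\section{Comparing the Two Conditional Samplings}\label{sec:comp}

\subsection{The Whole Population}

The first result compares the two laws of the entire comb with its marked block. Let $\Phi$ be the standard normal distribution function, and recall that $\lambda=\log(1/\eps)$.

\begin{theorem}\label{thm:tv}
As $\eps\to0$,
\[
\sup_{n\ge1}\Big|d_{TV}(\bQ_{n,\eps},\bA_{n,\eps})-\Phi\Big(\frac{n-\lambda}{\sqrt\lambda}\Big)\Big|\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
We argue along an arbitrary sequence $n=n(\eps)$, with $Z$ and $S$ as in the last proof. The distance equals $\E(1-Z)^+$.

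If $n\le3\lambda$, then \eqref{eq:pn} gives $Z=(1+o(1))\,(\eps N/2)\,\Sigma^{-n}S$. By \eqref{eq:N}, \eqref{eq:Sigma} and Lemma \ref{lem:rem}, applied conditionally on $N$, we get $Z-\P(G_n\le\lambda)\to0$ in probability. The distance is therefore $\P(G_n>\lambda)+o(1)$. Now $\P(G_n>\lambda)$ is the probability that a Poisson variable with mean $\lambda$ is at most $n$, and the central limit theorem applies.

If $n>3\lambda$, consider the event that the rescaled family has length greater than $\lambda$. Its probability under $\bQ_{n,\eps}$ tends to $0$ by Theorem \ref{thm:qu}(b). The quantity $\sin^2\theta/\eps$ increases with $n$, and is asymptotic to $3\lambda/2$ at $n=\lfloor3\lambda\rfloor$. By Theorem \ref{thm:av}, the probability of the event under $\bA_{n,\eps}$ tends to $1$.
\end{proof}

It is observed in \cite{LS} that the averaged conditioning might be met because the whole population has a recent MRCA. We now compute how often this happens.

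\begin{theorem}\label{thm:whole}
As $\eps\to0$,
\[
\sup_{n\ge1}\Big|\bA_{n,\eps}(N_\eps=1)-\exp\Big(-\frac{\pi^2}{n\eps^2}\Big)\Big|\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
The probability equals $p_\infty(\eps)/p_n(\eps)$, which is nondecreasing in $n$. It is thus enough to treat the case $n\eps^2\to a\in(0,\infty)$. By \eqref{eq:pinf}, $p_\infty(\eps+y/n)/p_\infty(\eps)\to e^{\pi^2y/(2a)}$ for each $y>0$. Since $T_n$ is independent of $T_1-T_n$, for all $t,y>0$ we have
\begin{align*}
p_n(t)\,\P(nT_n\le y)&\le p_\infty(t+y/n),\\
p_\infty(\eps+y/n)&\le p_n(\eps)+p_n(\eps+y/n)\,\P(nT_n\le y).
\end{align*}
Recall that $nT_n\to2$ in probability. The first inequality, with $y\downarrow2$, gives $\limsup p_n(\eps)/p_\infty(\eps)\le e^{\pi^2/a}$. It also shows that $p_n(\eps+2/n)/p_\infty(\eps)$ is bounded. The second inequality, with $y\uparrow2$, then gives the matching lower bound.
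\end{proof}

\subsection{The Genealogy of the Sample}

Let $\eps H_1,\dots,\eps H_{n-1}$ be the coalescence times of consecutive sampled individuals. For fixed $n$, Theorems 5.1 and 5.4 of \cite{LS} describe their limit through i.i.d.\ uniform variables. An i.i.d.\ description holds for every $n$, with a law that depends on the conditioning.

\begin{theorem}\label{thm:sample}
For all $\eps\le\eps_0$ and $n\ge2$, the $H_i$ can be coupled with i.i.d.\ variables $H_i'$ in $(0,1)$ as follows.
\begin{enumerate}
\item[(a)] Under averaged sampling,
\[
\P(H_1'>u)=\frac{\tan(\theta(1-u))}{\tan\theta},\qquad\E\max_i\delta(H_i,H_i')\le K\min(\eps\sqrt n,\sqrt\eps).
\]
\item[(b)] Under quenched sampling, with $b=\max(1,n/\lambda)$,
\[
\P(H_1'>u)=\frac{1-u}{1-u+bu},\qquad\E\max_i\delta(H_i,H_i')\le K/\sqrt\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Under both conditionings the sample is i.i.d.\ uniform within its family. If two coupled families are sampled at the same relative positions, then $\max_i\delta(H_i,H_i')\le\rho$.

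Part (a) follows from Theorem \ref{thm:av} and Lemma \ref{lem:cpp}(b), with $\kappa=4\theta/\sin2\theta=2\theta(\tan\theta+\cot\theta)$. For (b), the concentration of $G_n$ gives $\E\,\delta(G_n\wedge\lambda,G_n/b)\le K/\sqrt\lambda$. We then use Theorem \ref{thm:qu}(b) and Lemma \ref{lem:cpp}, for the Brownian intensity $\nu_0$ and $\kappa=2b$.
\end{proof}

\end{document}
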